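\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\vep}{\varepsilon}
\newcommand{\Wh}{\mathring W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Multipliers on $L^1$ Sobolev spaces]
{Fourier and Weyl multipliers on $L^1$ Sobolev spaces related to stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the theorem of Bonami and Poornima on every stratified Lie group: a left or right Fourier multiplier of $W^{N,1}$ or $\Wh^{N,1}$ which commutes with one non-trivial dilation is a scalar. On the Heisenberg group this answers a question of Basak, Garg and Thangavelu. We also show that the left multipliers of these spaces on $\He^n$ are exactly the finite measures, determine all stratified groups with this property, and obtain the same description for Weyl multipliers.
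\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

The aim of this article is to extend a theorem of Bonami and Poornima \cite{BP} to all stratified Lie groups, and to find all left Fourier multipliers of the $L^1$ Sobolev spaces on the Heisenberg group. We begin with the Euclidean picture. Convolution with a finite measure is bounded on the Sobolev space $W^{N,1}(\R^n)$ and on its homogeneous version $\Wh^{N,1}(\R^n)$. Poornima \cite{P1,P2} showed that $W^{N,1}(\R^n)$ has no other multipliers when $n=1$, and that it does have others when $n\ge2$. No singular integral is among them.

\begin{theorem}[Bonami--Poornima]\label{thm-BP}
A Fourier multiplier of $W^{N,1}(\R^n)$ or $\Wh^{N,1}(\R^n)$ which is homogeneous of degree zero is constant.
\end{theorem}

Two later results dispense with homogeneity. Kazaniecki and Wojciechowski \cite{KW} proved that multipliers of $\Wh^{1,1}(\R^n)$ are continuous, even at the origin. Curc\u a and Wojciechowski \cite{CW} proved that suitable averages of a multiplier of $W^{N,1}$ have a limit at infinity which does not depend on the direction.

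On the Heisenberg group $\He^n$ a multiplier is a bounded function $m(\lambda)$, $\lambda\in\R\setminus\{0\}$, whose values are operators on $L^2(\R^n)$. It acts on the left by $\widehat{T_mf}(\lambda)=m(\lambda)\widehat f(\lambda)$. The Sobolev spaces are defined by the left invariant vector fields. An abstract characterisation of the multipliers of $W^{N,1}(\He^n)$ was given by Jitendriya, Radha and Venku Naidu \cite{JRV}.

The work closest to ours is that of Basak, Garg and Thangavelu \cite{BGT}. They assume that $T_m$ commutes with all non-isotropic dilations, and moreover that each component of $m$ under the action of $U(n)$ has the form
\begin{equation}\label{extra}
m_{a,b}(\lambda)=\sum_j c_{a,b,j}(\lambda)\,G_\lambda(P_j^{a,b})\,H(\lambda)^{-(a+b)/2}.
\end{equation}
Here $P_j^{a,b}$ are solid harmonics of bidegree $(a,b)$, $G_\lambda$ is the Weyl correspondence and $H(\lambda)$ is the Hermite operator. They prove \cite[Theorem 1.2]{BGT} that if such a $T_m$ is bounded on $W^{N,1}(\He^n)$ or $\Wh^{N,1}(\He^n)$, then $m(\lambda)=c_1I$ for $\lambda>0$ and $m(\lambda)=c_2I$ for $\lambda<0$. They leave open whether \eqref{extra} can be removed, and whether every multiplier of $W^{N,1}(\He^n)$ is a multiplier of $\Wh^{N,1}(\He^n)$. We shall see that both answers are affirmative.

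Let $G$ be any stratified group, with dilations $\delta_\rho$, and write $\delta_\rho f=f\circ\delta_\rho$. A \emph{left} (resp.\ \emph{right}) \emph{Fourier multiplier} is a bounded operator on $L^2(G)$ which commutes with right (resp.\ left) translations. On $\He^n$ the left Fourier multipliers are the operators $T_m$. The operator
\[
T_\rho=\delta_\rho\circ T\circ\delta_\rho^{-1}
\]
describes the action of $T$ at the length scale $\rho$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $G$ be a stratified group and $N\ge1$. Let $T$ be a left or right Fourier multiplier which is bounded on $W^{N,1}(G)$ or on $\Wh^{N,1}(G)$. Then there are constants $c_0,c_\infty$ such that, in the weak operator topology of $L^2(G)$,
\[
\lim_{\rho\to0}T_\rho=c_0I,\qquad \lim_{\rho\to\infty}T_\rho=c_\infty I.
\]
In particular, if $T$ commutes with $\delta_r$ for a single $r\ne1$, then $T$ is a constant multiple of the identity.
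\end{theorem}

Thus \eqref{extra} is unnecessary, and $c_1=c_2$. The theorem also covers right multipliers, which do not commute with the vector fields defining the norm and are set aside in \cite[Section 2.2]{BGT}. Translation by a central element shows that the limit as $\rho\to0$ need not be strong.

For left multipliers on $\He^n$ there is a complete description, in contrast with the situation on $\R^n$, $n\geq 2$.

\begin{theorem}\label{thm-Heis}
Let $n,N\ge1$. For a left Fourier multiplier $T$ on $\He^n$ the following are equivalent:
\begin{enumerate}
\item $T$ is bounded on $W^{N,1}(\He^n)$;
\item $T$ is bounded on $\Wh^{N,1}(\He^n)$;
\item $Tf=\mu*f$ for a finite complex measure $\mu$.
\end{enumerate}
On both spaces the norm of $T$ is the total variation $\|\mu\|$.
\end{theorem}

We can say exactly which groups behave in this way. Let $\g_1$ be the first layer of the Lie algebra $\g$, and let $\sigma_1(x)\ge\sigma_2(x)$ be the two largest singular values of $\Ad(x):\g_1\to\g$. Consider the condition
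\begin{equation}\label{rank-one}
\inf_{x\in G}\frac{\sigma_2(x)}{\sigma_1(x)}=0,
\end{equation}
which does not depend on the inner product chosen on $\g$.

\begin{theorem}\label{thm-dich}
Let $G$ be a stratified group of dimension at least two.
\begin{enumerate}
\item If \eqref{rank-one} holds, then Theorem \ref{thm-Heis} is true on $G$.
\item If \eqref{rank-one} fails, there is a compactly supported distribution $S$, not a measure, such that $f\mapsto S*f$ is bounded on $L^2(G)$ and on $W^{N,1}(G)$ and $\Wh^{N,1}(G)$ for every $N\ge1$.
\end{enumerate}
\end{theorem}

In step two, \eqref{rank-one} means that $\ad X$ has rank one for some $X\in\g$; see Remark \ref{rem-step2}. So it fails on the groups of Heisenberg type with centre of dimension at least two.

Finally we consider the Weyl multipliers $T_M$ on $\C^n$, defined through the Weyl transform by $W(T_Mf)=MW(f)$. Radha and Thangavelu \cite{RT} identified the Weyl multipliers of the Laguerre--Sobolev space $W^{N,1}_L(\C^n)$ with the dual of a function space. By \cite[Theorem 1.3]{BGT}, those which are homogeneous of degree zero, in a sense based on Geller's expansion \cite{Ge}, are scalars. The next theorem requires no homogeneity and contains that result; see Remark \ref{rem-Weyl}.

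\begin{theorem}\label{thm-Weyl}
Let $N\ge1$ and let $M$ be a bounded operator on $L^2(\R^n)$. Then $T_M$ is bounded on $W_L^{N,1}(\C^n)$ if and only if $M=W(\mu)$ for a finite complex measure $\mu$ on $\C^n$. Its norm is then $\|\mu\|$.
\end{theorem}

The descriptions by measures come from a simple observation. A left multiplier commutes with right translations, whereas the Sobolev norm is not invariant under them. Translating to infinity therefore produces new inequalities.

Theorem \ref{thm-main} needs more. We adapt the approach to Ornstein's theorem \cite{Or} through convexity, due to Conti, Faraco and Maggi \cite{CFM} and Kirchheim and Kristensen \cite{KK}, in the Bellman function form used by Kazaniecki, Stolyarov and Wojciechowski \cite{KSW}. Those works concern differential operators. Our operators are non-local, and we have no formula for their action on oscillating functions. Both difficulties are handled by using random test functions and the concavity of the Bellman function in one variable, a feature familiar from Burkholder's method for martingale transforms.

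\medskip\noindent\textbf{Organisation of the paper:} Section \ref{sec-prelim} contains the definitions and two basic lemmas. Theorem \ref{thm-Weyl} is proved in Section \ref{sec-Weyl}, Theorems \ref{thm-Heis} and \ref{thm-dich} in Section \ref{sec-meas}, and Theorem \ref{thm-main} in Section \ref{sec-main}.

\medskip\noindent\textbf{Notations:} Throughout, $N$ is a positive integer. To say that $T$ is bounded on a Sobolev space $\mathcal X$ means that $\|Tf\|_{\mathcal X}\le C\|f\|_{\mathcal X}$ for all $f\in C_c^\infty$, and the least such $C$ is its norm. We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the functions and points involved.

\section{Preliminaries and basic results}\label{sec-prelim}

Here we fix our conventions and record the elementary facts used later. A general reference for stratified groups is \cite{FS}.

\subsection{Stratified groups and Sobolev spaces}\label{subsec-groups}
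Let $\g=\g_1\oplus\dots\oplus\g_s$, where $[\g_1,\g_j]=\g_{j+1}$, $\g_s\ne0$ and $\g_{s+1}=0$. Fix an inner product for which the layers are orthogonal, and an orthonormal basis listed layer by layer. Through the exponential map we identify the simply connected group $G$ with $\g=\R^q$. Haar measure is Lebesgue measure, $\delta_\rho$ is multiplication by $\rho^j$ on $\g_j$, and $Q=\sum_j j\dim\g_j$.

An element $X\in\g$ is regarded as a left invariant vector field, and $\tilde X$ is the corresponding right invariant field. With $R_xf(y)=f(yx)$ we have
\begin{equation}\label{Ad}
XR_{x^{-1}}=R_{x^{-1}}\,(\Ad(x)X).
\end{equation}
The $\g_1$ component of $\Ad(x)X$ is $X$ for $X\in\g_1$. Hence all singular values of $\Ad(x)|_{\g_1}$ are at least $1$.

Let $X_1,X_2,\dots$ be the basis of $\g_1$. For a word $J=(j_1,\dots,j_k)$ put $|J|=k$ and $X_J=X_{j_1}\cdots X_{j_k}$. We set
\[
\|f\|_{W^{N,1}}=\sum_{|J|\le N}\|X_Jf\|_1,\qquad
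\|f\|_{\Wh^{N,1}}=\sum_{|J|=N}\|X_Jf\|_1 .
\]
On $\He^n$ these are equivalent to the norms of \cite{BGT}, by the Poincar\'e--Birkhoff--Witt theorem.

Let $\Omega=(-\frac12,\frac12)^q$ and $\Omega_\rho=\delta_\rho(\Omega)$. The difference $(xy)_j-x_j-y_j$ depends only on coordinates of index less than $j$. Solving for one coordinate at a time, we see that every point of $G$ is uniquely of the form $\gamma y$ with $\gamma\in\mathbb Z^q$ and $y\in[-\frac12,\frac12)^q$. This does not require $\mathbb Z^q$ to be a subgroup. Hence the sets $(\delta_\eta\gamma)\Omega_\eta$, $\gamma\in\mathbb Z^q$, are disjoint and cover almost all of $G$. We call them the \emph{tiles of size $\eta$}.

A tile containing $x$ lies in $x\Omega_\eta^{-1}\Omega_\eta$. Therefore, as $\eta\to0$, the Euclidean diameters of the tiles meeting $\Omega$ tend to zero uniformly, and the total measure of the tiles contained in $\Omega$ tends to $|\Omega|=1$.

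We shall also use Euclidean dilations. Let $P=\sum_{|\alpha|\le k}c_\alpha(x)\partial^\alpha$ have smooth coefficients, and let $P^0(\xi)=\sum_{|\alpha|=k}c_\alpha(0)\xi^\alpha$ be its \emph{symbol of order $k$}. For $\varphi\in C_c^\infty(\R^q)$ and $\varphi^h(x)=h^k\varphi(x/h)$,
\begin{equation}\label{freeze}
(P\varphi^h)(hx)\longrightarrow P^0(\partial)\varphi(x)\quad\text{uniformly as }h\to0.
\end{equation}

\subsection{Fourier multipliers on stratified groups}
By the kernel theorem, a left (resp.\ right) Fourier multiplier is given on test functions by $Tf=S*f$ (resp.\ $Tf=f*S$) for a distribution $S$. The operators $T_\rho$ all have the same norm on $L^2(G)$. They therefore lie in a set which is compact and metrisable in the weak operator topology, and their limit points are Fourier multipliers on the same side as $T$.

\begin{lemma}\label{lem-compact}
Let $T$ be a Fourier multiplier and $f\in C_c^\infty(G)$. Then $\{T_\rho f:\rho>0\}$ is bounded in $C^\infty(G)$. If $T_{\rho_k}\to T'$ weakly, then $T_{\rho_k}f\to T'f$ in $C^\infty(G)$.
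\end{lemma}

\begin{proof}
A left (resp.\ right) multiplier commutes on test functions with every left (resp.\ right) invariant differential operator $P$. Thus $\|PT_\rho f\|_2\le\|T\|\,\|Pf\|_2$. Now apply the local Sobolev embedding and the Arzel\`a--Ascoli theorem.
\end{proof}

Let $0\ne Y\in\g$ and $\tau_t=R_{\exp tY}$. For smooth $u$,
\begin{equation}\label{difference}
(\tau_t-I)^Nu=Y^N\int_{[0,t]^N}\tau_{t_1+\dots+t_N}u\,dt_1\cdots dt_N .
\end{equation}
Since $Y$ commutes with $\tau_t$, and $\tau_t\to0$ weakly on $L^2(G)$ as $t\to\infty$, it follows that
\begin{equation}\label{injective}
u\in C^\infty\cap L^2(G)\ \text{ and }\ Y^Nu=0\quad\Longrightarrow\quad u=0.
\end{equation}

\begin{lemma}\label{lem-transfer}
Let $T$ be a left Fourier multiplier of norm $C$ on $W^{N,1}(G)$ or $\Wh^{N,1}(G)$. Suppose that $x_k\in G$, $t_k\to\infty$, and $t_k^{-1}\Ad(x_k)X_j\to Y_j$ for each $j$. Then
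\[
\sum_{|J|=N}\|Y_JTf\|_1\le C\sum_{|J|=N}\|Y_Jf\|_1,\qquad f\in C_c^\infty(G).
\]
\end{lemma}

\begin{proof}
Apply the hypothesis to $R_{x_k^{-1}}f$. Right translations commute with $T$ and preserve the $L^1$ norm. By \eqref{Ad} we obtain the same inequality for $f$, with each $X_j$ replaced by $\Ad(x_k)X_j$. Divide by $t_k^N$ and let $k\to\infty$. On the right, the terms with $|J|<N$ disappear and the others converge. On the left we use Fatou's lemma, which applies because $Tf$ is smooth.
\end{proof}

\subsection{The Weyl transform and Laguerre--Sobolev spaces}
For $z=x+iy\in\C^n$ let $\pi(z)\phi(\xi)=e^{i(x\cdot\xi+x\cdot y/2)}\phi(\xi+y)$, and put $W(f)=\int f(z)\pi(z)\,dz$. The same formula defines $W(\mu)$ for a finite measure. The map $(2\pi)^{-n/2}W$ is unitary from $L^2(\C^n)$ onto the Hilbert--Schmidt operators, and $W(f\times g)=W(f)W(g)$, where
\[
f\times g(z)=\int_{\C^n}f(z-w)g(w)e^{\frac i2\Im(z\cdot\bar w)}\,dw .
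\]
Let $Z_j=\partial/\partial z_j+\bar z_j/4$ and $\overline Z_j=\partial/\partial\bar z_j-z_j/4$. Sign conventions vary. Ours is the one for which $Z_j(g\times f)=g\times Z_jf$ and $\overline Z_j(g\times f)=g\times\overline Z_jf$, the relations used in \cite{BGT}. The norm of $W^{N,1}_L(\C^n)$ is
\[
\|f\|_{W^{N,1}_L}=\sum_{|\alpha|+|\beta|\le N}\|Z^\alpha\overline Z^\beta f\|_1 .
\]

\section{Weyl multipliers on Laguerre--Sobolev spaces}\label{sec-Weyl}

We treat Weyl multipliers first, since the effect of translating to infinity is most transparent for them. Put $U_wf(z)=f(z-w)e^{\frac i2\Im(z\cdot\bar w)}$. This is an isometry of $L^1(\C^n)$. Since $W(U_wf)=W(f)\pi(w)$, it commutes with every $T_M$.

\begin{lemma}\label{lem-Weyl}
Let $w(t)=(2t,\dots,2t)$, and let $\kappa$ be the number of pairs $(\alpha,\beta)$ with $|\alpha|+|\beta|=N$. For every $g\in W_L^{N,1}(\C^n)$,
\[
\lim_{t\to\infty}t^{-N}\|U_{w(t)}g\|_{W_L^{N,1}}=\kappa\|g\|_1 .
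\]
\end{lemma}

\begin{proof}
Differentiation gives $Z_jU_w=U_w(Z_j+\bar w_j/2)$ and $\overline Z_jU_w=U_w(\overline Z_j-w_j/2)$. Hence
\[
\|Z^\alpha\overline Z^\beta U_{w(t)}g\|_1=\|(Z+t)^\alpha(\overline Z-t)^\beta g\|_1
=t^{|\alpha|+|\beta|}\big(\|g\|_1+O(t^{-1})\big).
\]
Sum over $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Weyl}]
If $M=W(\mu)$, then $T_Mf=\mu\times f$. This operator commutes with $Z_j$ and $\overline Z_j$, so its norm is at most $\|\mu\|$.

Conversely, let $T_M$ have norm $C$. Testing on $U_{w(t)}f$ and using Lemma \ref{lem-Weyl} on both sides, we get $\|T_Mf\|_1\le C\|f\|_1$ for $f\in C_c^\infty$. Let $\varphi_k\in C_c^\infty$ be a non-negative approximate identity. A subsequence of $T_M\varphi_k$ converges weak-$*$ to a measure $\mu$ with $\|\mu\|\le C$. Passing to the limit in $T_M(\varphi_k\times f)=(T_M\varphi_k)\times f$ gives $T_Mf=\mu\times f$. Thus $M=W(\mu)$.
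\end{proof}

\begin{remark}\label{rem-Weyl}
Let us recover \cite[Theorem 1.3]{BGT}. Let $P_k$ be the $k$th Hermite projection, and put $(A,A')_k=\operatorname{tr}(A'^*AP_k)/\operatorname{tr}P_k$. For a solid harmonic $P$ of bidegree $(a,b)$ and $k\ge a$, let $S_{P,k}$ be $G_1(P)P_k$ normalised for this inner product. Homogeneity of degree zero means that the coefficients $(M,S_{P,k})_k$ do not depend on $k$.

If $M=W(\mu)$, this coefficient equals $\int\phi_k\,d\mu$, where $\phi_k(z)=(\pi(z),S_{P,k})_k$. We have $|\phi_k|\le1$ and $\|\phi_k\|_2\le(2\pi)^{n/2}$. By the Hecke--Bochner identity (see \cite{Ge} and \cite[Section 3]{BGT}), $\phi_k$ is a multiple of
\[
\overline{P(z)}\,L_{k-a}^{n+a+b-1}(|z|^2/2)\,e^{-|z|^2/4}.
\]
Orthonormal Laguerre functions of a fixed type tend to zero pointwise on $(0,\infty)$ as the degree grows. So $\phi_k\to0$ everywhere if $a+b>0$, and the corresponding coefficients vanish. Geller's expansion then reduces to $MP_k=cP_k$, that is, $M=cI$.
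\end{remark}

\section{Left Fourier multipliers and measures}\label{sec-meas}

In this section we prove the two parts of Theorem \ref{thm-dich}, and deduce Theorem \ref{thm-Heis} from the first.

\subsection{Groups on which every multiplier is a measure}

\begin{proof}[Proof of Theorem \ref{thm-dich}(1)]
Since $X_J(\mu*f)=\mu*X_Jf$, a measure acts on both spaces with norm at most $\|\mu\|$.

Conversely, let $T$ have norm $C$ on one of them. Choose $x_k$ with $\sigma_2(x_k)/\sigma_1(x_k)\to0$. As $\sigma_2\ge1$, the numbers $t_k=\sigma_1(x_k)$ tend to infinity. Along a subsequence, $t_k^{-1}\Ad(x_k)|_{\g_1}$ converges to a map of rank one. So Lemma \ref{lem-transfer} applies with $Y_j=a_jY$, where $Y\ne0$ and the numbers $a_j$ are not all zero. Cancelling $(\sum_j|a_j|)^N$, we get
\[
\|Y^NTf\|_1\le C\|Y^Nf\|_1,\qquad f\in C_c^\infty(G).
\]

Let $g\in C_c^\infty(G)$ and $u=Tg$. By \eqref{difference}, $(\tau_t-I)^Ng=Y^Nf$ for some $f\in C_c^\infty(G)$. Since $T$ commutes with $Y$ and $\tau_t$,
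\[
\|(\tau_t-I)^Nu\|_1\le 2^NC\|g\|_1 .
\]
Fix a compact set $F$. For large $t$ the sets $F_j=F\exp(-jtY)$, $0\le j\le N$, are disjoint. The integral of $|\tau_{lt}u|$ over $F_j$ equals $\int_F|u|$ if $l=j$. If $l\neq j$ it tends to zero as $t\to\infty$, because $u\in L^2$. The binomial expansion therefore gives
\[
\liminf_{t\to\infty}\|(\tau_t-I)^Nu\|_1\ge 2^N\int_F|u| .
\]
Hence $\|Tg\|_1\le C\|g\|_1$. Letting $g$ run through an approximate identity, we see that the kernel of $T$ is a measure of total variation at most $C$.
\end{proof}

\begin{remark}\label{rem-step2}
In step two, $\Ad(\exp X)=I+\ad X$. If $\ad X$ has rank one, then \eqref{rank-one} follows by taking $x=\exp tX$ with $t\to\infty$. Conversely, the rank one limit found above belongs to the linear space $\{\ad X|_{\g_1}:X\in\g\}$, which is closed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-Heis}]
On $\He^n$, $\ad X$ has rank one for every non-central $X$. Apply Remark \ref{rem-step2} and Theorem \ref{thm-dich}(1).
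\end{proof}

\subsection{Multipliers which are not measures}
As in Poornima's Euclidean example, we rely on Ornstein's theorem \cite{Or}. It states that if $p_0,\dots,p_l$ are homogeneous polynomials of the same degree and
\[
\|p_0(\partial)\varphi\|_1\lesssim\sum_{j=1}^l\|p_j(\partial)\varphi\|_1,\qquad\varphi\in C_c^\infty(\R^q),
\]
then $p_0$ is a linear combination of $p_1,\dots,p_l$.

Let $\mathcal U$ be the finite dimensional space of real right invariant differential operators of order at most $2s$, order being understood in the usual sense. For $H\in\mathcal U$ let $\Lambda(H)$ be the integral over the unit sphere of its symbol $H^0$ of order $2s$. Put $\mathcal H=\ker\Lambda$. This space contains every element of $\mathcal U$ of order less than $2s$. Fix a basis $H_1,\dots,H_l$ of $\mathcal H$, and fix $P\in\mathcal U$ with $\Lambda(P)=1$.

\begin{lemma}\label{lem-u}
There is a compactly supported $u\in L^1(G)$ such that $Hu\in L^1(G)$ for all $H\in\mathcal H$, while $Pu$ is not a measure.
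\end{lemma}

\begin{proof}
The functions supported in $\overline\Omega$ with $\sum_j\|H_ju\|_1<\infty$ form a Banach space. If $P$ mapped it into the finite measures, the closed graph theorem would give $\|Pu\|_1\lesssim\sum_j\|H_ju\|_1$ on $C_c^\infty(\Omega)$. By \eqref{freeze} and Ornstein's theorem, $P^0$ would be a combination of the $H_j^0$. This contradicts $\Lambda(P)=1$.
\end{proof}

\begin{lemma}\label{lem-algebra}
Let $v,w\in\g$ be unit vectors with $|\langle v,w\rangle|\le2^{-1/2}$. There are $H,H'$, in a bounded subset of $\mathcal H$ independent of $v$ and $w$, such that
\[
\tilde vP=\tilde vH+\tilde wH'.
\]
\end{lemma}

\begin{proof}
Expanding the identity $(\ad\tilde v)^s\tilde w=0$, we obtain
\[
\tilde w\tilde v^s=\tilde vA,\qquad
A=\sum_{j=0}^{s-1}(-1)^{s-1-j}\binom sj\tilde v^{s-1-j}\tilde w\tilde v^j .
\]
The symbols of order $s$ of $A$ and $\tilde v^s$ are $\langle v,\xi\rangle^{s-1}\langle w,\xi\rangle$ and $\langle v,\xi\rangle^s$. They are linearly independent, so their Gram matrix in $L^2$ of the sphere is invertible. By compactness, the inverse is bounded uniformly in $v,w$. Hence some combination $R$ of $A$ and $\tilde v^s$, with bounded coefficients, satisfies $\Lambda(AR)=1$ and $\Lambda(\tilde v^sR)=0$. Take $H=P-AR$ and $H'=\tilde v^sR$.
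\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dich}(2)]
We now have $\sigma_1(x)\lesssim\sigma_2(x)$. Take $u$ from Lemma \ref{lem-u}, and put
\[
S=Pu,\qquad F=\sum_j|H_ju|\in L^1(G).
\]
At the point $x$, the left invariant field $X$ coincides with the right invariant field associated with $\Ad(x)X$. So for any distribution $\psi$ and any test function $f$,
\begin{equation}\label{move}
(\psi*Xf)(x)=\lambda\,\big((\tilde v\psi)*f\big)(x)\qquad\text{whenever }\Ad(x)X=\lambda v .
\end{equation}

Fix $x$ and $j$, and write $\Ad(x)X_j=\lambda v$ with $|v|=1$ and $1\le\lambda\le\sigma_1(x)$. The singular value decomposition gives unit vectors $e_1,e_2\in\g_1$ and orthonormal $w_1,w_2\in\g$ with $\Ad(x)e_i=\sigma_i(x)w_i$. For one of the two indices, $|\langle v,w_i\rangle|\le2^{-1/2}$. Apply Lemma \ref{lem-algebra} with $w=w_i$, and use \eqref{move} on each of the three terms. This gives
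\[
(S*X_jf)(x)=\big((Hu)*X_jf\big)(x)+\frac{\lambda}{\sigma_i(x)}\big((H'u)*e_if\big)(x).
\]
Here $H$, $H'$, $e_i$ and $\lambda/\sigma_i(x)$ depend on $x$ but stay bounded. Consequently
\begin{equation}\label{pointwise1}
|S*X_jf|\lesssim F*\sum_k|X_kf|\quad\text{on }G.
\end{equation}

Next, write $P=H''+c\,\tilde v^{2s}$ with $H''\in\mathcal H$. The number $c=1/\Lambda(\tilde v^{2s})$ does not depend on the unit vector $v$, and $H''$ and $\tilde v^{2s-1}$ stay bounded in $\mathcal H$. By \eqref{move} and $\lambda\geq1$,
\begin{equation}\label{pointwise2}
|S*f|\lesssim F*(|f|+|X_jf|).
\end{equation}
Applying \eqref{pointwise1} to the functions $X_Jf$ shows that $S$ is a multiplier of every $\Wh^{N,1}(G)$. Together with \eqref{pointwise2}, this gives the same for $W^{N,1}(G)$.

It remains to check boundedness on $L^2$. Given a unit vector $\xi$, take $v=\xi$ and a unit vector $w\perp\xi$. Then $\tilde v^{2s}-\tilde w^{2s}$ belongs to $\mathcal H$, and its symbol equals $1$ at $\xi$. So the system $(H_j)$ is elliptic of order $2s$ near the origin. As the identity belongs to $\mathcal H$, the interior elliptic estimate reads
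\[
\|Pg\|^2_{L^2(O)}\lesssim\sum_j\|H_jg\|^2_{L^2(O')},\qquad g\in C^\infty(G),
\]
for suitable bounded neighbourhoods $O\Subset O'$ of the origin. Apply it to $R_xg$ and integrate in $x$, to get $\|Pg\|_2\lesssim\sum_j\|H_jg\|_2$. With $g=u*f$ we obtain $\|S*f\|_2\lesssim\|F\|_1\|f\|_2$.
\end{proof}

\section{Fourier multipliers and dilations}\label{sec-main}

We shall deduce Theorem \ref{thm-main}, for multipliers on either side, from the following proposition. Until its proof is complete, all functions are real valued.

\begin{proposition}\label{prop-main}
Let $T$ be a right Fourier multiplier which preserves real functions. Let $D_0,\dots,D_d$ be real left invariant differential operators, homogeneous of the same degree $\nu$ under $\delta_\rho$. Assume that
\begin{equation}\label{hyp}
\|D_0Tf\|_1\lesssim\sum_{j=1}^d\|D_jf\|_1
\end{equation}
in one of the following two situations:
\begin{enumerate}
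\item[(a)] \eqref{hyp} holds for $f\in C_c^\infty(\Omega)$, and $\rho_*=0$;
\item[(b)] \eqref{hyp} holds for $f\in C_c^\infty(G)$, and $\rho_*=\infty$.
\end{enumerate}
Let $\mathcal T$ be the set of weak limit points of $T_\rho$ as $\rho\to\rho_*$. Then there is $\lambda\in\R^d$ such that
\[
D_0T'f=\sum_{j=1}^d\lambda_jD_jf\qquad\text{for all }T'\in\mathcal T,\ f\in C_c^\infty(G).
\]
\end{proposition}

\subsection{A Bellman function}
We write $D=(D_1,\dots,D_d)$. Points of $\R^d\times\R$ are denoted by $p=(a,y)$, and $|a|$, $|p|$ are their $\ell^1$ norms.

\begin{definition}\label{def-Bellman}
Let $\mathcal K$ be a non-empty family of linear maps from $C_c^\infty(\Omega)$ to $L^\infty(\Omega)$. A Lipschitz function $B:\R^d\times\R\to\R$ is a \emph{Bellman function for} $(D,\mathcal K)$ if
\begin{enumerate}
\item $B(tp)=tB(p)$ for $t\geq0$, and $B(a,y)$ is concave in $y$;
\item $B(a,y)\le C|a|-|y|$ for some constant $C$;
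\item for all $p$, all $K\in\mathcal K$ and all $f\in C_c^\infty(\Omega)$,
\begin{equation}\label{qc}
2B(p)\le\int_\Omega\Big(B\big(p+(Df,Kf)\big)+B\big(p-(Df,Kf)\big)\Big)\,dx .
\end{equation}
\end{enumerate}
\end{definition}

Taking $p=0$, we see that the existence of such a function implies
\begin{equation}\label{K-bound}
\|Kf\|_{L^1(\Omega)}\le C\|Df\|_1,\qquad K\in\mathcal K.
\end{equation}

\begin{lemma}\label{lem-exist}
In the setting of Proposition \ref{prop-main}, let $\mathcal K$ consist of the maps $f\mapsto(D_0T'f)|_\Omega$, $T'\in\mathcal T$. Then $(D,\mathcal K)$ has a Bellman function.
\end{lemma}

\begin{proof}
Multiplying $D$ by a constant, we may assume that the constant in \eqref{hyp} is $1$. In case (a) we consider only $\rho\le1$. Put
\[
V(a,y)=|a|-|y|,\qquad\Phi_\rho f=(Df,D_0T_\rho f).
\]
The operator $\Phi_\rho$ commutes with left translations, and
\begin{equation}\label{scaling}
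\Phi_{\eta\rho}=\eta^\nu\delta_\eta\Phi_\rho\delta_\eta^{-1}.
\end{equation}
By \eqref{hyp} and \eqref{scaling}, $\int_\Omega V(\Phi_\rho g)\,dx\ge0$ for $g\in C_c^\infty(\Omega)$. Define
\[
b_\rho(p)=\inf_g\ \E\int_\Omega V(p+\Phi_\rho g)\,dx ,
\]
where $g$ runs over the random elements of $C_c^\infty(\Omega)$ which take finitely many values and satisfy $\E g=0$. Since $V$ is $1$-Lipschitz, $-|p|\le b_\rho(p)\le V(p)$. The function $b_\rho$ is $1$-Lipschitz and positively homogeneous of degree one. It is concave in $y$, being an infimum of such functions.

We claim that for $f\in C_c^\infty(\Omega)$ and $0<\eta<1$,
\begin{equation}\label{two-scale}
b_\rho(p)\le\frac12\sum_{\pm}\int_\Omega b_{\eta\rho}(p\pm\Phi_\rho f)\,dx+\vep(\eta),
\end{equation}
where $\vep(\eta)$ depends on $p$ and $f$ but not on $\rho$, and $\vep(\eta)\to0$ as $\eta\to0$.

Let $\Omega^i=x_i\Omega_\eta$ be the tiles of size $\eta$ contained in $\Omega$. For $e=\pm1$ put $u_e=p+e\Phi_\rho f$. By Lemma \ref{lem-compact}, $u_e$ is bounded on $\Omega$ uniformly in $\rho$. By the same lemma, its oscillation on each $\Omega^i$ is at most a number $\omega(\eta)$ which is independent of $\rho$ and tends to zero with $\eta$.

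Choose independent random functions $g_{e,i}$ which attain the infimum defining $b_{\eta\rho}(u_e(x_i))$ to within $\eta$. Transplant them to the tiles by setting
\[
h_{e,i}(x_i\delta_\eta z)=\eta^\nu g_{e,i}(z),\qquad z\in G.
\]
By \eqref{scaling}, $(\Phi_\rho h_{e,i})(x_i\delta_\eta z)=(\Phi_{\eta\rho}g_{e,i})(z)$. Now let $e$ be a fair random sign, independent of all these choices. Then
\[
g=ef+\sum_ih_{e,i}
\]
is admissible in the definition of $b_\rho(p)$.

Condition on $e$. On $\Omega^i$, the terms $\Phi_\rho h_{e,j}$ with $j\ne i$ affect only the variable $y$, because $D$ is local. They have mean zero and are independent of $h_{e,i}$. As $V$ is concave in $y$, Jensen's inequality allows us to discard them:
\begin{align*}
\E\int_{\Omega^i}V(p+\Phi_\rho g)\,dx
&\le\E\int_{\Omega^i}V(u_e+\Phi_\rho h_{e,i})\,dx\\
&\le|\Omega^i|\big(b_{\eta\rho}(u_e(x_i))+\eta+\omega(\eta)\big)\\
&\le\int_{\Omega^i}b_{\eta\rho}(u_e)\,dx+|\Omega^i|\big(\eta+2\omega(\eta)\big).
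\end{align*}
On $\Omega\setminus\bigcup_i\Omega^i$ the same argument gives
\[
\E V(p+\Phi_\rho g)\le V(u_e)\le b_{\eta\rho}(u_e)+2|u_e|,
\]
and the measure of this set tends to zero with $\eta$. Adding these estimates and averaging over $e$ proves \eqref{two-scale}.

With $f=0$, \eqref{two-scale} says that $b_\rho(p)\le b_{\rho'}(p)+\vep(\rho'/\rho)$ for $\rho'<\rho$. In case (a), letting $\rho'\to0$ gives $\sup_\rho b_\rho\le\liminf_{\rho'\to0}b_{\rho'}$. In case (b), letting $\rho\to\infty$ gives $\limsup_{\rho\to\infty}b_\rho\le\inf_{\rho'}b_{\rho'}$. So in both cases the full limit
\[
B=\lim_{\rho\to\rho_*}b_\rho
\]
exists. The convergence is locally uniform, and $B$ is Lipschitz and has properties (1) and (2).

Finally, let $T_{\rho_k}\to T'$ with $\rho_k\to\rho_*$. In \eqref{two-scale} take $\rho=\rho_k$ and let $k\to\infty$, using Lemma \ref{lem-compact}. Then let $\eta\to0$. This gives \eqref{qc} for $K=D_0T'$.
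\end{proof}

\subsection{Removing the derivatives one at a time}
In the next three lemmas $D$ is any $d$-tuple of real left invariant differential operators.

\begin{lemma}\label{lem-direction}
If $D\ne0$, there is $a_0\in\R^d\setminus\{0\}$ with the following property. For every $\vep>0$ there are $f\in C_c^\infty(\Omega)$ and a measurable $\chi:\Omega\to\{-1,0,1\}$ such that
\[
\|Df-\chi a_0\|_1<\vep\|\chi\|_1 .
\]
\end{lemma}

\begin{proof}
Let $k$ be the largest of the orders of the $D_j$, in the usual sense. Their vector of symbols $D^0$ of order $k$ is not identically zero, since otherwise left invariance would make the order less than $k$ at every point. Choose $\xi\ne0$ with $a_0=D^0(\xi)\ne0$.

Let $\theta(t)=\operatorname{sign}\sin2\pi t$. As $\theta$ has mean zero, there is a smooth $1$-periodic $\psi$ with $\psi^{(k)}$ as close as we like to $\theta$ in $L^1(0,1)$. Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, close to $1_\Omega$ in $L^1$. For $\varphi(x)=L^{-k}\psi(L\xi\cdot x)\zeta(x)$ we have
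\[
D^0(\partial)\varphi(x)=\psi^{(k)}(L\xi\cdot x)\zeta(x)\,a_0+O(L^{-1}).
\]
Put $\chi_0(x)=\theta(L\xi\cdot x)1_\Omega(x)$, so that $\|\chi_0\|_1=1$. For suitable $\psi,\zeta$ and large $L$ we get $\|D^0(\partial)\varphi-\chi_0a_0\|_1<\vep$. By \eqref{freeze}, the functions $f=\varphi^h$ and $\chi(x)=\chi_0(x/h)$ have the required property for small $h$.
\end{proof}

We do not know how $K$ acts on these test functions. Concavity allows us to replace $Kf$ by an average.

\begin{lemma}\label{lem-convex}
Let $B$ be a Bellman function for $(D,\mathcal K)$, where $D\ne0$, and let $a_0$ be as in Lemma \ref{lem-direction}. There is $y_0\in\R$ such that $B$ is convex on every line parallel to $p_0=(a_0,y_0)$.
\end{lemma}

\begin{proof}
Fix $K\in\mathcal K$. Given $\vep$, take $f$ and $\chi$ from Lemma \ref{lem-direction}, and put
\[
y_\vep=\frac1{\|\chi\|_1}\int_\Omega\chi\,Kf\,dx .
\]
By \eqref{K-bound}, $|y_\vep|\le C(|a_0|+\vep)$. Apply \eqref{qc} to $tf$, $t>0$, and replace $Df$ by $\chi a_0$. If $L$ is the Lipschitz constant of $B$, we obtain
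\[
-2Lt\vep\|\chi\|_1\le\int_\Omega\Big(\sum_\pm B\big(p\pm t(\chi a_0,Kf)\big)-2B(p)\Big)\,dx .
\]
Where $\chi=0$ the integrand is non-positive, by concavity in $y$. Where $\chi\ne0$ it equals $\sum_\pm B(p\pm t(a_0,\chi Kf))-2B(p)$. Jensen's inequality on the set $\{\chi\ne0\}$, which has measure $\|\chi\|_1$, now gives
\[
-2Lt\vep\le\sum_\pm B\big(p\pm t(a_0,y_\vep)\big)-2B(p).
\]
The number $y_\vep$ does not depend on $p$ or $t$. If $y_0$ is one of its limit points as $\vep\to0$, then $2B(p)\le B(p+tp_0)+B(p-tp_0)$ for all $p$ and $t$. Since $B$ is continuous, the lemma follows.
\end{proof}

The passage from $B$ to $B_1$ in the next proof follows an idea of Kirchheim and Kristensen \cite{KK}.

\begin{lemma}\label{lem-rigid}
If $(D,\mathcal K)$ has a Bellman function, there is $\lambda\in\R^d$ such that $Kf=\lambda\cdot Df$ on $\Omega$ for all $K\in\mathcal K$ and $f\in C_c^\infty(\Omega)$.
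\end{lemma}

\begin{proof}
We use induction on $d$. If $D=0$, and in particular if $d=0$, the assertion follows from \eqref{K-bound}. Otherwise take $p_0=(a_0,y_0)$ from Lemma \ref{lem-convex}. An invertible linear change of the variable $a$, applied also to $D$, affects only the constants in Definition \ref{def-Bellman}. So we may assume $a_0=(1,0,\dots,0)$.

For $t\ge0$ the function
\[
t\longmapsto B(p+tp_0)-tB(p_0)=B(p+tp_0)-B(tp_0)
\]
is convex, and it is bounded because $B$ is Lipschitz. It is therefore non-increasing, and has a limit $B_1(p)\le B(p)$ as $t\to\infty$. The function $B_1$ is Lipschitz, positively homogeneous and concave in $y$. Applying \eqref{qc} at $p+tp_0$ and using dominated convergence, we see that $B_1$ satisfies \eqref{qc}. Moreover,
\begin{equation}\label{affine}
B_1(p+\tau p_0)=B_1(p)+\tau B(p_0),\qquad\tau\in\R.
\end{equation}

Put $D'=(D_2,\dots,D_d)$. For each $K\in\mathcal K$,
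\[
(Df,Kf)=(0,D'f,Kf-y_0D_1f)+(D_1f)\,p_0 .
\]
By \eqref{affine}, the contributions of $(D_1f)p_0$ to the two terms in \eqref{qc} for $B_1$ cancel. Hence $(a',y)\mapsto B_1(0,a',y)$ is a Bellman function for $D'$ and the family $\{K-y_0D_1:K\in\mathcal K\}$. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
By Lemmas \ref{lem-exist} and \ref{lem-rigid}, there is one $\lambda$ such that $D_0T'g=\lambda\cdot Dg$ on $\Omega$ for all $T'\in\mathcal T$ and $g\in C_c^\infty(\Omega)$. Let $T'\in\mathcal T$ and $f\in C_c^\infty(G)$. The operator $T'_R$ also belongs to $\mathcal T$, and for large $R$ the function $g=\delta_Rf$ is supported in $\Omega$. The identity for $T'_R$ and $g$ says that $D_0T'f=\lambda\cdot Df$ on $\Omega_R$. Let $R\to\infty$.
\end{proof}

\subsection{Multipliers at small and large scales}

\begin{proof}[Proof of Theorem \ref{thm-main}]
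The operator $f\mapsto\overline{T\bar f}$ satisfies the same hypotheses as $T$. Taking real and imaginary parts, we may assume that $T$ preserves real functions. Fix $\rho_*\in\{0,\infty\}$, and let $\mathcal T$ be the set of weak limit points of $T_\rho$ as $\rho\to\rho_*$. By compactness it suffices to show that $\mathcal T$ consists of a single scalar operator.

\medskip\noindent\emph{Right multipliers.} Suppose first that $T$ is bounded on $W^{N,1}(G)$ and $\rho_*=\infty$. Take $\varphi\in C_c^\infty(G)$ with integral $1$, and let $g=T\varphi\in L^1(G)$. Then $T(f*\varphi)=f*g$, and so
\[
T_\rho(f*\rho^Q\delta_\rho\varphi)=f*\rho^Q\delta_\rho g .
\]
Letting $\rho\to\infty$, we find that $T_\rho f\to(\int g)f$ in $L^2(G)$, as required.

In the other cases Proposition \ref{prop-main} applies with $D=(X_J)_{|J|=N}$, and with $D_0$ equal to any of these operators. This is clear for $\Wh^{N,1}(G)$. For $W^{N,1}(G)$ and $\rho_*=0$, note that for $f\in C_c^\infty(\Omega)$ the functions $f$ and $R_{\exp X_1}f$ have disjoint supports. Thus
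\[
2\|f\|_1=\|R_{\exp X_1}f-f\|_1\le\|X_1f\|_1,
\]
and by iteration the two Sobolev norms are equivalent on $C_c^\infty(\Omega)$.

It follows that for $|J|=N$ the operator $X_JT'$ is a differential operator which does not depend on $T'\in\mathcal T$. By \eqref{injective} with $Y=X_1$, the set $\mathcal T$ has only one element $T'$. Since $T'_R\in\mathcal T$ for all $R$, this element commutes with all dilations. So $T'f=f*S$ with $S$ homogeneous of degree $-Q$. As $X_JT'f=f*X_JS$, the distributions $X_JS$ with $|J|=N$ vanish on $G\setminus\{0\}$.

Suppose that $X_JS$ vanishes on $G\setminus\{0\}$ whenever $|J|=k+1$. If $|J|=k$, then $X_JS$ is annihilated there by $\g_1$, hence by $\g$, and so it is locally constant there. Being homogeneous of degree $-Q-k<0$, it vanishes on $G\setminus\{0\}$. Descending to $k=0$, we see that $S$ is supported at the origin. Its homogeneity then makes it a multiple of the Dirac mass, so $T'$ is a scalar.

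\medskip\noindent\emph{Left multipliers.} If $s=1$, these are also right multipliers. Let $s\ge2$. Choose $X\in\g_{s-1}$ such that the central elements $Y_j=[X,X_j]\in\g_s$ are not all zero, say $Y_1\ne0$. Since $\Ad(\exp tX)X_j=X_j+tY_j$, Lemma \ref{lem-transfer} gives, for either Sobolev space,
\begin{equation}\label{central}
\sum_{|J|=N}\|Y_JTf\|_1\lesssim\sum_{|J|=N}\|Y_Jf\|_1,\qquad f\in C_c^\infty(G).
\end{equation}
Conjugation by the inversion $f(x)\mapsto f(x^{-1})$ turns $T$ into a right multiplier, commutes with dilations, and changes each central field $Y_j$ into $-Y_j$. We may therefore assume that $T$ is a right multiplier satisfying \eqref{central}.

Apply Proposition \ref{prop-main} with $D_0=Y_j^N$, $D=(Y_J)_{|J|=N}$ and $\nu=sN$. We get $Y_j^NT'=E_j$ for all $T'\in\mathcal T$, where $E_j$ is a homogeneous polynomial of degree $N$ in the constant coefficient fields $Y_1,Y_2,\dots$, independent of $T'$.

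If all the $Y_j$ are multiples of $Y_1$, then $E_1=cY_1^N$. If some $Y_j$ is not, the polynomial identity $Y_j^NE_1=Y_1^NE_j$ shows that $Y_1^N$ divides $E_1$, and again $E_1=cY_1^N$. Thus $Y_1^N(T'f-cf)=0$ for every test function $f$. By \eqref{injective}, $T'=cI$ for all $T'\in\mathcal T$.

\medskip
Both limits have now been established. If $T$ commutes with $\delta_r$ for some $r\ne1$, then $T=T_{r^k}$ for all integers $k$, and so $T=c_0I$.
\end{proof}

\begin{remark}
Theorem \ref{thm-Heis} does not carry over to right multipliers. Let $x\in\He^n$ be non-central. By \eqref{Ad}, boundedness of $R_x$ on $W^{1,1}(\He^n)$ or $\Wh^{1,1}(\He^n)$ would imply $\|Yf\|_1\lesssim\|f\|_{W^{1,1}}$ for a non-zero central field $Y$. Dilating $f$ shows that this is false. So even a point mass need not be a right multiplier of these spaces.
\end{remark}

\end{document}
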